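\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\calclayout

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sys}{\operatorname{sys}^{\mathrm{st}}_2}
\newcommand{\cm}[1]{\lVert #1\rVert_{\mathrm{comass}}}
\DeclareMathOperator{\scal}{scal}
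\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}

\title{Sharp stable 2-systolic inequalities over essential manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a closed aspherical manifold of any dimension $k$. We show that every metric on $\CP^n\times N$ with $\scal\ge 4n(n+1)$ has stable $2$-systole at most $\pi$, and that equality forces the universal cover to be the product of the Fubini--Study metric with $\R^k$. For $N$ a point or a circle this is due to Cecchini, Hirsch and Zeidler. The result extends to closed oriented manifolds with spin$^c$ universal cover and $\pi_2$ of rank one, provided the dual of the $n$-th power of a degree-two class is rationally essential. The proof stretches the metric, descends through possibly singular $\mu$-bubbles to dimension $2n$, and there uses a spin$^c$ Dirac operator with a potential.
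\end{abstract}

\maketitle

\section{Introduction}

Sharp scalar curvature inequalities tend to survive when the model space is multiplied by a flat factor. For example, the area bound for the round $2$-sphere persists on $\Sph^2\times T^k$ with the same constant \cite{BBN,Zhu,BZ}. This paper proves the corresponding statement for the stable $2$-systole of complex projective space.

\medskip

The stable norm of a real $2$-dimensional homology class is the infimum of the masses of the compactly supported real cycles representing it. The stable $2$-systole $\sys(M,g)$ is the infimum of this norm over integral classes that are not torsion. Throughout, $n\ge1$, and the Fubini--Study metric $g_\FS$ on $\CP^n$ is scaled so that lines have area $\pi$. Its scalar curvature is then $4n(n+1)$. Cecchini, Hirsch and Zeidler \cite[Theorems A and B]{CHZ} proved that $\scal_g\ge4n(n+1)$ implies $\sys\le\pi$ on $\CP^n$ and on $\CP^n\times\Sph^1$, and they determined the equality case. Our first result allows an arbitrary aspherical factor.

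\begin{theoremx}\label{A}
Let $N$ be a closed aspherical manifold of dimension $k\ge0$, and let $M$ be a closed smooth manifold homotopy equivalent to $\CP^n\times N$. If $g$ is a metric on $M$ with $\scal_g\ge4n(n+1)$, then
\[
\sys(M,g)\le\pi .
\]
If equality holds, then the universal cover of $(M,g)$ is isometric to $(\CP^n,g_\FS)\times\R^k$.
\end{theoremx}

The constant is optimal for every smooth $N$ (Remark~\ref{sharp}). No spin condition is imposed on $N$.

\begin{remark}
Tsiamis \cite[Theorem 1.2]{Tsi} extended the results of \cite{CHZ} to products $F\times N$ of spin$^c$ manifolds with $b_2(F\times N)=1$, where $F^{2n}$ has a degree-two class with nonzero $n$-th power and $N$ has a nonzero Dirac index. His estimate is
\[
\sys\cdot\min\scal\le4\pi\bigl(n+\lfloor\tfrac12\dim N\rfloor\bigr)(n+1),
\]
and equality is possible only if $\dim N\le1$. For enlargeable factors with larger $b_2$ he obtains bounds with unspecified constants \cite[Theorem 1.3]{Tsi}; see also \cite{Str,Kum}. The term $\lfloor\frac12\dim N\rfloor$ appears because a Dirac operator sees the curvature of a line bundle in all directions. Theorem~\ref{A} has no such term. To my knowledge, for $n\ge2$ it is new already for $\CP^n\times T^2$.
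\end{remark}

\begin{remark}
For $n=1$ and enlargeable $N$, Bi and Zhu \cite[Proposition 5.1]{BZ} prove the sharp bound even for the ordinary $2$-systole; see \cite{WX} for products with polyhedra. Those arguments end with the Gauss--Bonnet theorem. For K\"ahler metrics, related sharp bounds appear in \cite{Tsi,AR,SW}.
\end{remark}

Neither the product structure nor asphericity is needed. Let $M$ be a closed connected oriented $d$-manifold with fundamental group $\Gamma$, universal cover $X$ and classifying map $c_M\colon M\to B\Gamma$. We call $\bar x\in H^2(M;\Q)$ \emph{$n$-essential} if
\begin{equation}\label{essential}
\langle\bar x^n\smile c_M^*\alpha,[M]\rangle\ne0\qquad\text{for some }\alpha\in H^{d-2n}(B\Gamma;\Q).
\end{equation}
For instance, the hyperplane class of $\CP^n\times N$ is $n$-essential exactly when $N$ is rationally essential. We always give $X$ the lifted metric.

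\begin{theoremx}\label{B}
Suppose that $X$ is spin$^c$, that $\pi_2(M)$ has rank one, and that $M$ has an $n$-essential class whose lift to $X$ is nonzero. If $\scal_g\ge4n(n+1)$, then
\[
\sys(M,g)\le\sys(X,g)\le\pi .
\]
Moreover, $\sys(X,g)=\pi$ if and only if $X$ is isometric to $(\CP^n,g_\FS)\times\R^{d-2n}$.
\end{theoremx}

There is no restriction on $d$ or on $\Gamma$. In particular, the bound for $X$ and its equality case hold for every closed manifold whose universal cover is homotopy equivalent to $\CP^n$ (Remark~\ref{bundles}). Both theorems come from a comass inequality, which makes no assumption on the rank of $\pi_2$. Write $\lambda(g)\ge\min\scal_g$ for the lowest eigenvalue of $-4\Delta+\scal_g$ on $M$.

\begin{theoremx}\label{C}
Let $\bar x\in H^2(M;\Q)$ be $n$-essential and lift to an integral class $x\in H^2(X;\Z)$. Suppose that $w_2(X)\equiv qx\bmod2$, where $q\in\{n,n+1\}$. Then every metric $g$ on $M$ satisfies
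\[
\lambda(g)\le4\pi nq\,\cm{x},
\]
where the comass norm is taken on $X$.
\end{theoremx}

The rank-one hypothesis in Theorem~\ref{B} serves to convert this inequality into a systolic one. We make no claim about the stable systole when $\pi_2(M)$ has higher rank.

\medskip

The proof of Theorem~\ref{C} has two halves. The first converts \eqref{essential} into a map to a sphere with very small Lipschitz constant, at a small cost in weighted scalar curvature. Some such step is to be expected, since Theorem~\ref{B} implies that aspherical manifolds carry no positive scalar curvature. That statement was recently proved in \cite{OAI}, and this half follows the strategy introduced there: a parameter manifold, successive graph deformations, and a telescoping trace which makes the cost logarithmic in the number of functions. A weighted version, with cost independent of that number, appears in \cite[Theorem 4.2]{Ahat}. We give a complete proof of the version we need.

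The second half, which yields the sharp constant, slices down to dimension $2n$. The slices may be singular. As in \cite{BHHSZ,BW,BZ}, we use a superharmonic function that blows up along the singular set, together with the shielding idea of \cite{LUY}. The new point is to carry a section $\Phi$ of a vector bundle through the descent and to estimate the weighted scalar curvature plus $|\Phi|^2-2|\nabla\Phi|_\tr$. Making $\Phi$ large near the singular set lets us replace each slice by a smooth closed one. On the last slice, $\Phi$ becomes the potential of a Callias-type operator, in the spirit of \cite{CZ}.

\medskip

For the equality case we enlarge the metric, which cannot decrease the stable systole, and deduce that $\Ric\ge0$. A similar variation is used in \cite{WX}. The splitting theorem then reduces the problem to the rigidity statement of \cite{CHZ}.

\medskip

Section~\ref{notation} fixes notation. Section~\ref{comparison} proves Theorem~\ref{C}, and Section~\ref{applications} derives Theorems~\ref{A} and~\ref{B}.

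\section{Notation and conventions}\label{notation}

\subsection{Comass}
For a real $2$-form $\eta$, let $|\eta|_*$ be the pointwise maximum of $\eta(e,e')$ over orthonormal pairs, and put $\|\eta\|_*=\sup|\eta|_*$. The comass norm $\cm{x}$ is the infimum of $\|\eta\|_*$ over smooth closed representatives of $x$. On $X$, these forms need not be $\Gamma$-invariant. The comass does not increase when we enlarge the metric or restrict to a submanifold.

\subsection{Weighted scalar curvature}
For a function $w$, put $\dv_w\xi=e^{-w}\dv(e^w\xi)$ and $\Delta_w=\dv_w\nabla$. Perelman's weighted scalar curvature \cite{Per} is
\[
R(g,w)=\scal_g-2\Delta w-|\nabla w|^2 .
\]
It satisfies
\begin{equation}\label{change}
R(g,w+\varphi)=R(g,w)-2\Delta_w\varphi-|\nabla\varphi|^2
\end{equation}
and, on a closed manifold,
\begin{equation}\label{spectral}
\int\bigl(4|\nabla\varphi|^2+\scal_g\varphi^2\bigr)=\int\bigl(R(g,w)\varphi^2+|2\nabla\varphi-\varphi\nabla w|^2\bigr).
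\end{equation}
If $e^{w/2}$ is a first eigenfunction of $-4\Delta+\scal_g$, then $R(g,w)\equiv\lambda(g)$.

For a section $\Phi$ of a Euclidean vector bundle with metric connection, we set
\[
V(\Phi)=|\Phi|^2-2|\nabla\Phi|_\tr ,
\]
where $|\cdot|_\tr$ is the sum of the singular values. We write $V_\Sigma(\Phi)$ when only derivatives along a submanifold $\Sigma$ are taken.

\subsection{Spin$^c$ Dirac operators}
Consider a spin$^c$ structure on a closed manifold $\Sigma^{2n}$ whose determinant line bundle has first Chern class $c$ and curvature $2\pi i\eta$. Its Dirac operator $\mathcal D$ has index $\langle e^{c/2}\hat A(\Sigma),[\Sigma]\rangle$ \cite[Appendix D]{LM}. The Lichnerowicz formula and \cite[Lemma 3.1]{CHZ} give
\begin{equation}\label{lich}
\mathcal D^2\ge\nabla^*\nabla+\tfrac14\scal_g-\pi n|\eta|_* .
\end{equation}
We shall also use the following result.

\begin{theorem}[{\cite[Theorem C]{CHZ}}]\label{chz}
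If $\Sigma$ is connected and this index is nonzero, then $\min\scal_g\le4\pi n\cm{c}$. If equality holds and $c$ is not torsion, then $g$ is K\"ahler--Einstein with K\"ahler class $c/\cm{c}$.
\end{theorem}

\section{A comass comparison result in arbitrary dimension}\label{comparison}

We begin with the estimate that will be applied to the last slice.

\begin{lemma}\label{dirac}
Let $(\Sigma^{2n},g)$ be closed and oriented, and let $L$ be a Hermitian line bundle with a unitary connection of curvature $2\pi i\eta$. Suppose that $\int_\Sigma\eta^n\ne0$ and $w_2(\Sigma)\equiv qc_1(L)\bmod 2$, where $q\in\{n,n+1\}$. Then for every function $w$ and every section $\Psi$ of $L^{\oplus n}$,
\[
\min_\Sigma\bigl(R(g,w)+V(\Psi)\bigr)\le4\pi nq\|\eta\|_* .
\]
\end{lemma}

\begin{proof}
Take a spin$^c$ structure with determinant $L^{-q}$ and chirality operator $\epsilon$. Let $\mathcal D$ be its Dirac operator twisted by $\Lambda^*(L^{\oplus n})$. The self-adjoint endomorphism $\mathbf c(\Psi)=\Psi\wedge{}+(\Psi\wedge{})^*$ has square $|\Psi|^2$. The operator $\mathcal B=\mathcal D+\frac12\epsilon\otimes\mathbf c(\Psi)$ is odd for the total grading, and its index is
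\[
\bigl\langle e^{-qc_1(L)/2}\hat A(\Sigma)(1-e^{c_1(L)})^n,[\Sigma]\bigr\rangle=(-1)^n\int_\Sigma\eta^n\ne0 .
\]
So $\mathcal B\psi=0$ for some $\psi\ne0$. We have
\[
\mathcal B^2=\mathcal D^2+\tfrac14|\Psi|^2+\tfrac12\sum_ie_i\cdot\epsilon\otimes\mathbf c(\nabla_{e_i}\Psi).
\]
Choosing the frame $e_i$ from a singular value decomposition of $\nabla\Psi$ bounds the last term by $\frac12|\nabla\Psi|_\tr$. The operator $\mathcal D$ is a sum of spin$^c$ Dirac operators with determinants $L^{2a-q}$, $0\le a\le n$, and $|2a-q|\le q$. Thus \eqref{lich} gives
\[
0\ge\int_\Sigma4|\nabla\psi|^2+\bigl(\scal_g+V(\Psi)-4\pi nq\|\eta\|_*\bigr)|\psi|^2 .
\]
Now apply Kato's inequality and \eqref{spectral} with $\varphi=|\psi|$.
\end{proof}

\subsection{Descent}
The next lemma produces a smooth closed slice in every dimension.

\begin{lemma}\label{slice}
Let $(Y^{m+1},g)$ be closed and oriented, $m\ge2$, and let $w$ be a function on $Y$. Let $E$ be a Euclidean bundle of rank $m$ with metric connection, and let $\Phi=(f,\Psi)$ be a section of $\R\oplus E$. Let $c,\ell>0$, and let $\theta$ be a function with $|d\theta|\le\ell$ such that $f\theta>0$ on $\{|\theta|\ge c/4\}$.

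For every $\varepsilon>0$ there are a smooth compact domain $\Omega\subset Y$ with
\[
\{\theta\ge c\}\subset\Omega\subset\{\theta>-c\},\qquad\Sigma:=\partial\Omega\subset\{|\theta|<c\},
\]
smooth functions $w'$ and $\mu\ge1$ on $\Sigma$, and a section $\Psi'$ that is $\varepsilon$-close to $\Psi$ in $C^1$, such that on $\Sigma$
\begin{equation}\label{sliceineq}
R(g|_\Sigma,w')+V_\Sigma(\mu\Psi')\ge R(g,w)+V(\Phi)-C_0\ell^2/c^2-\varepsilon .
\end{equation}
Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Step 1: a $\mu$-bubble.}
Choose $c'\in(c/2,c)$ such that $\pm c'$ are regular values of $\theta$. Cutting off $\tan(\pi t/2c')$ near zero gives a function $\tau$ on $(-c',c')$ that vanishes on $[-c/4,c/4]$, tends to $\pm\infty$ at $\pm c'$, and satisfies $t\tau(t)\ge0$ and $|\tau'|\le Cc^{-1}(1+\tau^2)$. Here $C$ is absolute. Put $\beta=2C\ell/c$ and $h=f+\beta\tau(\theta)$. Since $f\tau(\theta)\ge0$, every unit vector $\nu$ satisfies
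\begin{equation}\label{hbound}
h^2+2\nu h\ge f^2-2|\nu f|-\beta^2 .
\end{equation}
Minimize
\[
\int_{\partial^*\Omega}e^w-\int_{\{|\theta|<c'\}}\bigl(1_\Omega-1_{\{\theta>0\}}\bigr)he^w
\]
among sets of finite perimeter that agree with $\{\theta>0\}$ outside a compact subset of $\{|\theta|<c'\}$. The level sets of $\theta$ near $\pm c'$ have bounded mean curvature while $h\to\pm\infty$, so they are barriers and a minimizer exists. This is the argument of \cite[Proposition 12]{CL}, whose existence part works in all dimensions. The boundary of the minimizer is the union of a smooth hypersurface $\Sigma_\reg$ and a compact set $\cS$. The set $\cS$ is empty if $m\le6$ and has Hausdorff dimension at most $m-7$ otherwise \cite{Mag,Mor}.

On $\Sigma_\reg$, with outer normal $\nu$, we have $H+\nu w=h$. In particular $H$ is bounded. Stability says that $-\Delta_w-\mathcal J\ge0$ on $C_c^\infty(\Sigma_\reg)$, where
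\[
\mathcal J=|\II|^2+\Ric(\nu,\nu)-\nabla^2w(\nu,\nu)+\nu h .
\]
Here and below, $\Delta_w$ and gradients of functions are taken along $\Sigma_\reg$. Hence there is $v>0$ on $\Sigma_\reg$ with $\Delta_wv+\mathcal Jv\le0$. On compact components take a first eigenfunction, and on the others use an exhaustion as in \cite{FS}. The Gauss equation gives
\[
R(g|_{\Sigma_\reg},w)=R(g,w)+h^2+2\nu h+|\II|^2-2\mathcal J .
\]
For a positive function $G$ on $\Sigma_\reg$, put $w'=w+\log v+\frac12\log G$. Using \eqref{change} and $|\nabla\log v+\frac12\nabla\log G|^2\le2|\nabla\log v|^2+\frac12|\nabla\log G|^2$, we get
\[
R(g|_{\Sigma_\reg},w')\ge R(g,w)+h^2+2\nu h-\frac{\Delta_wG}{G}+\frac12|\nabla\log G|^2 .
\]
The trace norm of a block matrix is at least the sum of the trace norms of its diagonal blocks. So $f^2-2|\nu f|+V_\Sigma(\Psi)\ge V(\Phi)$. With \eqref{hbound}, this gives
\begin{equation}\label{regular}
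R(g|_{\Sigma_\reg},w')+V_\Sigma(\Psi)\ge R(g,w)+V(\Phi)-\beta^2-\frac{\Delta_wG}{G}+\frac12|\nabla\log G|^2 .
\end{equation}
If $\cS=\emptyset$, take $G=\mu=1$. From now on assume $\cS\ne\emptyset$, so that $m\ge7$.

\smallskip
\emph{Step 2: the choice of $G$.}
Let $\sigma_1,\dots,\sigma_b$ be sections spanning every fibre of $E$. The pairs $(y,t)\in\cS\times\R^b$ with $\Psi(y)+\sum t_a\sigma_a(y)=0$ form a set of Hausdorff dimension at most $(m-7)+(b-m)<b$. After an arbitrarily small perturbation, which does not affect $h$, we may therefore assume that $\Psi$ has no zero on $\cS$. This perturbed section is $\Psi'$, and we keep writing $\Psi$ for it. Fix a neighbourhood $U\subset\{|\theta|<c\}$ of $\cS$ and constants $c_1,C_1>0$ with
\[
|\Psi|\ge c_1,\qquad|\Psi|^2+4|\nabla\Psi|_\tr^2/|\Psi|^2\le C_1\qquad\text{on }U .
\]

For $y\in\cS$ let $k_y$ be a smooth positive function on $Y\setminus\{y\}$. We take it to equal $\rho^{3-m}$ when $\rho=\dist_Y(y,\cdot)$ is below a fixed radius, and to be uniformly bounded in $C^2$ elsewhere. Since $H$ is bounded, $\Delta_w\rho^2=2m+O(\rho)$ on $\Sigma_\reg$. Hence
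\[
\Delta_w\rho^{3-m}\le(m-3)\rho^{1-m}\bigl(-1+O(\rho)\bigr).
\]
It follows that $\Delta_wk_y\le-2C_1k_y+C_2$, with $C_2$ independent of $y$.

Cover $\cS$ by finitely many balls $B(y_i,r_i)$, with $y_i\in\cS$ and $\sum r_i^{m-6}$ as small as we please. Put
\[
G=1+\sum_ir_i^{m-6}k_{y_i}.
\]
If the sum is small enough, then $\{G\ge2\}\subset U$ and
\begin{equation}\label{super}
-\Delta_wG/G\ge-\varepsilon\ \text{ on }\Sigma_\reg,\qquad-\Delta_wG/G\ge C_1-\varepsilon\ \text{ where }G\ge2 .
\end{equation}
Moreover,
\begin{equation}\label{Glower}
G(y)\ge2^{3-m}\sum_{i\,:\,y\in B(y_i,2r_i)}r_i^{-3}.
\end{equation}

\smallskip
\emph{Step 3: the choice of $\mu$.}
Choose cutoffs $\psi_i$ supported in $B(y_i,2r_i)$, equal to $1$ on $B(y_i,r_i)$, with $|d\psi_i|\le2/r_i$. Let $\chi=\chi_0(\sum\psi_i^2)$, where $\chi_0$ decreases smoothly from $\chi_0(0)=1$ to $\chi_0|_{[1,\infty)}=0$. By Cauchy--Schwarz and \eqref{Glower},
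\[
|d\chi|^2\le C(m)\,(\max_ir_i)\,G .
\]
Choose a smooth function $\kappa$ with $\kappa(t)=1$ for $t\le2$, $0<\kappa\le\min(1,2t^{-1/2})$ and $|t\kappa'|\le\kappa/2$. Put $\zeta=\chi\,\kappa(G)$. This is a smooth function on $Y$ with values in $[0,1]$, and it vanishes on $O=\bigcup B(y_i,r_i)$. If the radii are small, then $\zeta=1$ on $\{G\le2\}$ and
\[
|\nabla\zeta|\le\tfrac12\zeta|\nabla\log G|+c_1/8 .
\]
For $t>0$ let $\mu=(1+t)/(\zeta+t)\ge1$. Then $|\nabla\mu|\le\frac12\mu|\nabla\log G|+c_1\mu^2/8$. On $\Sigma_\reg\cap\{G\ge2\}$ we obtain
\begin{align*}
V_\Sigma(\mu\Psi)&\ge\mu^2|\Psi|^2-2\mu|\nabla\Psi|_\tr-2|\Psi||\nabla\mu|\\
&\ge\tfrac14\mu^2|\Psi|^2-2\mu|\nabla\Psi|_\tr-\tfrac12|\nabla\log G|^2\\
&\ge-4|\nabla\Psi|_\tr^2/|\Psi|^2-\tfrac12|\nabla\log G|^2\\
&\ge V_\Sigma(\Psi)-C_1-\tfrac12|\nabla\log G|^2 .
\end{align*}
On $\{G<2\}$ we have $\mu=1$. Together with \eqref{regular} and \eqref{super}, this proves \eqref{sliceineq} on $\Sigma_\reg$ for every $t>0$.

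\smallskip
\emph{Step 4: smoothing.}
Modify $\Omega$ inside a compact subset of $O$ so that its boundary $\Sigma$ becomes smooth. To do so, cut off near $\cS$ a defining function for $\Sigma_\reg$ on $Y\setminus\cS$, and perturb it in $O$ to make $0$ a regular value. Similarly, modify $w'$ inside a compact subset of $O$ so that it is smooth on $\Sigma$. These choices do not depend on $t$, and \eqref{sliceineq} still holds on $\Sigma\setminus O$. On $O$ the function $\mu$ is the constant $1+1/t$, and $|\Psi|\ge c_1$. So $V_\Sigma(\mu\Psi)\to\infty$ uniformly on $\Sigma\cap O$ as $t\to0$, while the other terms of \eqref{sliceineq} stay bounded. Take $t$ small.
\end{proof}

\begin{proposition}\label{descent}
Let $(Y^{2n+j},g)$ be closed and oriented, $j\ge1$, and let $w$ be a function on $Y$. Let $L$ be a Hermitian line bundle with a unitary connection of curvature $2\pi i\eta$. Let $\Theta=(\Theta_0,\dots,\Theta_j)\colon Y\to\Sph^j$ be smooth, with $|d\Theta|\le\ell$ and
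\[
\langle\Theta^*[\Sph^j]\smile c_1(L)^n,[Y]\rangle\ne0 .
\]
Suppose that $w_2\equiv qc_1(L)\bmod2$ on $U=\{\Theta_0>0\}$, where $q\in\{n,n+1\}$. Then
\[
\inf_UR(g,w)\le4\pi nq\sup_U|\eta|_*+4C_0j^2\ell^2 .
\]
\end{proposition}

\begin{proof}
Put $c=1/(2\sqrt j)$ and $Y_j=Y$. Let $\Phi_j$ be a small positive multiple of the section $(\Theta_j,\dots,\Theta_1,0)$ of $\R^j\oplus L^{\oplus n}$, so that $V(\Phi_j)\ge-\varepsilon$. Apply Lemma~\ref{slice} successively with $\theta=\Theta_j,\dots,\Theta_1$. The sign condition on the remaining components survives small perturbations and multiplication by $\mu$. We obtain closed oriented manifolds $Y_j\supset\dots\supset Y_0$ with $|\Theta_i|<c$ on $Y_{i-1}$. We also obtain a function $w'$ and a section $\Psi$ of $L^{\oplus n}$ on $Y_0$ with
\begin{equation}\label{last}
R(g|_{Y_0},w')+V_{Y_0}(\Psi)\ge R(g,w)-4C_0j^2\ell^2-(j+1)\varepsilon .
\end{equation}
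The function $\Theta_0$ has no zero where $|\Theta_1|,\dots,|\Theta_j|\le c$. Thus $\Sigma=Y_0\cap U$ is a closed $2n$-manifold. Its normal bundle in $U$ is trivial, so $w_2(\Sigma)\equiv qc_1(L)$.

Let $b$ be a bump function of integral one supported in $(-c,c)$, and put $\omega_i=b(\Theta_i)d\Theta_i$. The form $1_U\,\omega_{i-1}\wedge\dots\wedge\omega_1\wedge\eta^n$ is smooth and closed near $Y_i\cap\{|\Theta_i|\le c\}$. Stokes' theorem gives
\[
\int_{Y_i}1_U\,\omega_i\wedge\dots\wedge\omega_1\wedge\eta^n=\pm\int_{Y_{i-1}}1_U\,\omega_{i-1}\wedge\dots\wedge\omega_1\wedge\eta^n .
\]
For $i=j$ the left side is, up to sign, the pairing in the hypothesis. Hence $\int_\Sigma\eta^n\ne0$. Apply Lemma~\ref{dirac} to $\Sigma$, use \eqref{last}, and let $\varepsilon\to0$.
\end{proof}

\subsection{Stretching the metric}
In this subsection, $X$ is the universal cover of a closed $d$-manifold. We write $C_b^\infty$ for the tensors whose covariant derivatives of all orders are bounded with respect to a lifted metric. All functions and metrics belong to $C_b^\infty$, and all metrics have bounded inverse. The following is a weighted form of the shortening procedure of \cite{OAI}.

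\begin{proposition}\label{stretch}
Let $g$, $w$ and $f_1,\dots,f_Q$ be given on $X$, with $|df_i|_g\le2$. For all $r,\varepsilon>0$ there are a metric $\hat g\ge g$ and functions $\hat w,\hat f_1,\dots,\hat f_Q$ with
\[
|\hat f_i-f_i|\le r/4,\qquad|d\hat f_i|_{\hat g}\le\varepsilon,\qquad R(\hat g,\hat w)\ge R(g,w)-Cd\,(2+\log Q)\,r^{-2},
\]
where $C$ is absolute. The construction commutes with deck transformations. If the data depend smoothly on a parameter, in every $C^l_b$-norm, then so does the output.
\end{proposition}

Put $\Lambda=2+\log Q$ and $\delta=e^{-\Lambda}$. Fix a smooth function $\omega$ with $\omega=0$ on $[0,1]$, $\omega=\frac12$ on $[2,\infty)$ and $0\le\omega'(s)\le2s^{-3}$. Define
\[
v(s)=\bigl(1+s^2(\delta^2+\omega(s))\bigr)^{-1/2},\qquad a(s)=\sqrt{1-v(s)^2}.
\]
Then $a'>0$, and $a(s)/s$ is a smooth positive function of $s^2$. Also,
\begin{equation}\label{profile}
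sv\le2,\qquad0\le\frac{d\log(sv)}{d\log s}\le1,\qquad a(s)\le\delta\ \text{ for }s\le1 .
\end{equation}
Given a function $u$, put $s=|\nabla u|$ and
\begin{equation}\label{hat}
\hat g=g+(\delta^2+\omega(s))\,du^2,\qquad\hat w=w+\log v(s),\qquad\xi=\frac{a(s)}s\nabla u .
\end{equation}
These are smooth, and
\[
e^{\hat w}dV_{\hat g}=e^wdV_g,\qquad\hat g^{-1}=g^{-1}-\xi\otimes\xi,\qquad|du|_{\hat g}=sv\le2 .
\]
The next lemma is a variant of the Schoen--Yau identity for graphs \cite{SY}.

\begin{lemma}\label{identity}
Where $s>0$, put $\nu=\nabla u/s$ and $F=\dv_w\xi$. Then
\[
R(\hat g,\hat w)-R(g,w)\ge F^2+2\xi F+(\nu a)^2 .
\]
\end{lemma}

\begin{proof}
Locally write $g=s^{-2}du^2+\gamma_u$, where $\gamma_u$ is the metric on the level sets. Put $\bar w=w-\log s$. Insert the standard formulas
\begin{align*}
\scal_g&=\scal_\gamma-2s\Delta_\gamma(s^{-1})-|\II|^2-H^2-2\nu H,\\
\Delta w&=\Delta_\gamma w-\langle\nabla^\gamma\log s,\nabla^\gamma w\rangle+\nu\nu w+H\nu w
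\end{align*}
into the definition of $R$. With $B(\zeta)=(\dv_w\zeta)^2+2\zeta(\dv_w\zeta)$ for a vector field $\zeta$, this gives
\[
R(g,w)=R(\gamma,\bar w)-|\nabla^\gamma\log s|^2-|\II|^2-B(\nu).
\]
Passing to $(\hat g,\hat w)$ preserves $\gamma$, $\bar w$ and $\dv_w$. It replaces $s,\II,\nu$ by $vs,v\II,v\nu$. By \eqref{profile}, the terms $|\nabla^\gamma\log s|^2$ and $|\II|^2$ do not increase. Finally, for any function $\varphi$,
\[
B(\varphi\nu)=\varphi^2B(\nu)+2\nu(\varphi^2)\dv_w\nu+\nu\nu(\varphi^2)-(\nu\varphi)^2 .
\]
Since $a^2+v^2=1$, we get $B(\nu)-B(v\nu)=B(a\nu)+(\nu a)^2+(\nu v)^2$, and $a\nu=\xi$.
\end{proof}

\begin{lemma}\label{onestep}
Let $g\ge g_0$, $|df|_{g_0}\le4$ and $\rho>0$. There is a function $u$ with $|u-f|\le\rho$ such that the data \eqref{hat} satisfy
\begin{equation}\label{loss}
R(\hat g,\hat w)\ge R(g,w)-C\Lambda\rho^{-2}\bigl(\delta^2+|\xi|_{g_0}^2\bigr),
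\end{equation}
where $C$ is absolute. The function $u$ depends smoothly and equivariantly on $(g,w,f)$.
\end{lemma}

\begin{proof}
Put
\[
\vartheta=1-\frac1\Lambda,\qquad G(a)=(a^2+\delta^2)^{\vartheta/2},\qquad\kappa=\frac{4\pi\Lambda}\rho,\qquad b(z)=\kappa\tan\frac{\pi z}{2\rho}.
\]
Then
\begin{equation}\label{Gb}
\begin{gathered}
G\ge\max(a,\delta),\qquad|aG'(a)|\le\vartheta G,\qquad G^2\le e^2(a^2+\delta^2),\\
b'=\frac\pi{2\rho}\Bigl(\kappa+\frac{b^2}\kappa\Bigr).
\end{gathered}
\end{equation}
We solve the elliptic equation
\begin{equation}\label{pde}
\dv_w\xi=b(u-f)\,G\bigl(a(|\nabla u|)\bigr),\qquad\sup|u-f|<\rho .
\end{equation}

\emph{Existence.}
Replace $f$ by $tf$, $t\in[0,1]$, and use the continuity method in $C_b^{2,1/2}(X)$, starting from $u=0$. Solutions lie in $C_b^\infty$ by Schauder theory. We use Omori's maximum principle \cite{Omo}: a function in $C_b^\infty$ approaches its supremum along a sequence on which its gradient tends to zero and its Hessian is at most $o(1)$.

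The linearization of \eqref{pde} has zeroth-order coefficient $-b'G\le-\pi\kappa\delta/2\rho<0$. It is injective by the maximum principle. It is surjective by solving Dirichlet problems on an exhaustion and applying the interior Schauder estimates. This gives openness. The maximum principle also gives uniqueness for \eqref{pde}, hence equivariance. The implicit function theorem gives smooth dependence.

For closedness, let $C'$ denote constants depending only on the data. Along a maximizing sequence for $u-tf$ we have $\nabla u=t\nabla f+o(1)$ and $\nabla^2u\le t\nabla^2f+o(1)$. So $\dv_w\xi\le C'+o(1)$, and $b(u-tf)\le C'/\delta$ everywhere. The lower bound is symmetric. Thus $|u-tf|$ stays uniformly away from $\rho$.

Next suppose that $\sup s>4$, and take a maximizing sequence for $s^2$. With $\sigma(s)=a(s)/s$, the left side of \eqref{pde} is $\sigma\Delta_wu+\sigma'\langle\nabla s,\nabla u\rangle$. Differentiate the equation along $\nabla u$. Terms containing $\nabla s$ are $o(1)$, and Bochner's formula gives $\langle\nabla\Delta_wu,\nabla u\rangle\le s\Delta s+C's^2+o(1)$. Therefore
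\[
b'G\,s(s-4)\le s\bigl(\sigma\Delta s+s\sigma'\nabla^2s(\nu,\nu)\bigr)+C'as+o(1)\le C'as+o(1).
\]
The second inequality holds because $\sigma>0$ and $\sigma+s\sigma'=a'>0$. Since $G\ge a$ and $b'\ge\pi\kappa/2\rho$, this bounds $\sup s$ independently of $t$. The equation is now uniformly elliptic. The interior H\"older gradient estimate for divergence-form equations \cite[Theorem 13.1]{GT} and Schauder theory give uniform bounds on all derivatives. This proves closedness.

\smallskip
\emph{The curvature estimate.}
Where $s>0$, the function $F=bG$ satisfies
\[
\xi F=aGb'(s-\nu f)+b\,aG'(a)\,\nu a .
\]
By Lemma~\ref{identity}, \eqref{Gb} and $1-\vartheta^2\ge1/\Lambda$,
\[
R(\hat g,\hat w)-R(g,w)\ge F^2/\Lambda+2aGb'(s-\nu f).
\]
This is nonnegative unless $s<\nu f$. In that case $s-\nu f\ge-4$, so the right side is at least
\[
\frac{F^2}\Lambda-\frac{4\pi}\rho G^2\Bigl(\kappa+\frac{b^2}\kappa\Bigr)=-\frac{16\pi^2\Lambda}{\rho^2}G^2\ge-\frac{16\pi^2e^2\Lambda}{\rho^2}(a^2+\delta^2).
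\]
If $s\le1$, then $a\le\delta$. If $s>1$, then $1<\nu f\le4|\nu|_{g_0}$, so $a\le4|\xi|_{g_0}$. This proves \eqref{loss} on $\{s>0\}$, and by continuity on its closure. On the interior of $\{s=0\}$ the metric and the weight are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stretch}]
Suppose that $|df_i|_{g_0}\le K$ for all $i$. Starting from $g_0$, apply Lemma~\ref{onestep} to $4f_1/K,\dots,4f_Q/K$ in turn. Each time use the metric and weight produced by the previous application. This gives functions $u_i$, vector fields $\xi_i$ and metrics $g_0\le g_1\le\dots\le g_Q$. The functions $Ku_i/4$ lie within $K\rho/4$ of $f_i$, and their differentials have $g_Q$-norm at most $K/2$. Since $g_Q^{-1}=g_0^{-1}-\sum\xi_i\otimes\xi_i$ is positive definite,
\[
\sum_i|\xi_i|^2_{g_0}\le d .
\]
Also $Q\delta^2\le1$. So this pass lowers $R$ by at most $C\Lambda(d+1)\rho^{-2}$.

Now perform passes $l=0,1,2,\dots$ with $K=2^{1-l}$ and $\rho=\frac r8(\frac32)^l$, and stop once $K\le\varepsilon$. The displacements add up to at most $\frac r{16}\sum(\frac34)^l=\frac r4$. The losses add up to at most $64C\Lambda(d+1)r^{-2}\sum(\frac49)^l$.
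\end{proof}

\subsection{Proof of the comass inequality}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $k=d-2n$, and let $\alpha$ be as in \eqref{essential}. Choose $w$ on $M$ with $R(g,w)\equiv\lambda(g)$, and lift it to $X$. Fix $r>1+\operatorname{diam}M$. Constants denoted by $C$ depend only on $(M,g)$.

\smallskip
\emph{Step 1: a nerve.}
Fix $o\in X$. Let $\cN$ be the nerve of the cover by the open balls $B_\gamma=B(\gamma o,2r)$, $\gamma\in\Gamma$. By volume comparison, each ball meets at most $D\le e^{Cr}$ balls, itself included. So $\dim\cN<D$, and there is a colouring $\col\colon\Gamma\to\{1,\dots,D\}$ in which balls of the same colour are disjoint.

The group $\Gamma$ acts on $\cN$ with finite stabilizers and finitely many orbits of simplices. Hence the rational chain groups $C_i(\cN)$ are projective $\Q\Gamma$-modules. An equivariant partition of unity gives a proper equivariant map $\varphi\colon X\to\cN$. An alternating homogeneous cocycle representing $\alpha$ restricts to an invariant cocycle $\alpha_{\cN}\colon C_k(\cN)\to\Q$. Its pullback under $\varphi$ represents $c_M^*\alpha$.

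\smallskip
\emph{Step 2: a parameter manifold.}
For a connected space $B$ mapping to $B\Gamma$, let $\hat B$ be the induced $\Gamma$-cover and put $M_B=(X\times\hat B)/\Gamma$. This space maps to $M$, and it fibres over $B$ with simply connected fibre $X$. So a degree-two class on $M_B$ that vanishes on $X$ comes from $B$.

Choose an integral class $x'$ on $M$ with rational image $l\bar x$, for some $l\ge1$. It lifts to $lx$, because $H^2(X;\Z)$ is torsion-free. So $x'\bmod l$ comes from $B\Gamma$. Let $B_1$ be the homotopy fibre of the corresponding map $B\Gamma\to K(\Z/l,2)$. On $M_{B_1}$ we have $x'=lx_1$ for an integral class $x_1$, and $x_1$ restricts to $x$. The class $w_2(M)-qx_1\bmod2$ then comes from $B_1$. Let $B$ be the homotopy fibre of the corresponding map $B_1\to K(\Z/2,2)$. The space $\hat B$ is the classifying space of a finite group, so it is connected and rationally acyclic.

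Take a countable CW model of $B$. Its $(D+1)$-skeleton is homotopy equivalent to a locally finite polyhedron of the same dimension, and hence to an open set $P\subset\R^m$. We may take $m\in\{2D+3,2D+4\}$ such that $j:=m+k$ is odd. Poincar\'e duality on the induced cover $\hat P$ gives
\begin{equation}\label{acyclic}
H^m_c(\hat P;\Q)=\Q,\qquad H_c^{m-i}(\hat P;\Q)=0\quad(1\le i\le D).
\end{equation}
The oriented manifold $Z=(X\times\hat P)/\Gamma$ covers $M\times P$ and has dimension $2n+j$. Since $TP$ is trivial, $x_1$ defines a Hermitian line bundle $L\to Z$ with $w_2(Z)\equiv qc_1(L)$. Rationally, $c_1(L)$ is the pullback of $\bar x$, and it restricts to $x$ on the fibres of $Z\to P$.

\smallskip
\emph{Step 3: a map to a sphere.}
Triangulate $P$ and put $\cW=(\cN\times\hat P)/\Gamma$. The compactly supported rational cellular cochains of $\cW$ form the total complex of
\[
\operatorname{Hom}_\Gamma\bigl(C_*(\cN),C_c^*(\hat P)\bigr).
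\]
By projectivity, $\alpha_{\cN}$ lifts through the integration map $C^m_c(\hat P)\to\Q$ to an equivariant map $\beta_0$. By \eqref{acyclic} and projectivity, we can then choose equivariant maps
\[
\beta_i\colon C_{k+i}(\cN)\to C_c^{m-i}(\hat P),\qquad d\beta_{i+1}=\pm\beta_i\partial ,
\]
inductively. The process stops because $\dim\cN<D$. With suitable signs, the sum of the $\beta_i$ is a cocycle. Let $\beta\in H^j_c(\cW;\Q)$ be its class.

Let $\beta_Z$ be the pullback of $\beta$ under the proper map $Z\to\cW$ induced by $\varphi\times\mathrm{id}$. By the choice of $\beta_0$, the integral of $\beta_Z$ along the fibres of $Z\to M$ is $\pm c_M^*\alpha$. Therefore
\begin{equation}\label{pairing}
\langle\beta_Z\smile c_1(L)^n,[Z]\rangle=\pm\langle c_M^*\alpha\smile\bar x^n,[M]\rangle\ne0 .
\end{equation}
By a theorem of Serre \cite{Ser}, every rational class of odd degree $j$ on a finite CW pair has a nonzero multiple pulled back from $(\Sph^j,*)$. So a nonzero multiple of $\beta$ is represented by a map $\Theta_{\cW}\colon\cW\to\Sph^j$ that equals $(-1,0,\dots,0)$ outside a compact set. By approximation, we may assume that $\Theta_{\cW}$ is locally a smooth function of the barycentric coordinates and of the parameter $p\in\hat P$.

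\smallskip
\emph{Step 4: making the map contracting.}
Cover $P$ by open sets $P_0,\dots,P_m$ over each of which $\hat P$ is trivial. For instance, let $P_i$ be the disjoint union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. Choose smooth functions $\chi_i\colon P\to[0,1]$ supported in $P_i$ with $\max_i\chi_i\equiv1$. Choose also locally constant equivariant maps $\kappa_i\colon\hat P|_{P_i}\to\Gamma$. Finally, let $f\colon X\to[0,r]$ be smooth with compact support in $B(o,2r)$, with $f=r$ on $B(o,r)$ and $|df|\le2$. For $0\le i\le m$ and each colour $c$, define
\[
F_{i,c}(y,p)=\chi_i(p)\sum_{\gamma\,:\,\col(\kappa_i(p)^{-1}\gamma)=c}f(\gamma^{-1}y).
\]
These are $\Gamma$-invariant functions on $X\times\hat P$. The summands have disjoint supports, so $|d_yF_{i,c}|\le2$. The number of these functions is $Q=(m+1)D$, so $\log Q\le Cr$.

Let $\varepsilon\in(0,1)$, and apply Proposition~\ref{stretch} for each $p$. We obtain smooth equivariant families of metrics $g_p\ge g$ and weights $w_p$, and invariant functions $\hat F_{i,c}$, with
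\begin{equation}\label{fibrewise}
|\hat F_{i,c}-F_{i,c}|\le r/4,\qquad|d_y\hat F_{i,c}|_{g_p}\le\varepsilon,\qquad R(g_p,w_p)\ge\lambda(g)-C/r .
\end{equation}
Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,r/3]$ and to $1$ on $[2r/3,\infty)$. Put
\[
b_\gamma(y,p)=1_{B_\gamma}(y)\sum_{i\,:\,p\in\hat P|_{P_i}}\zeta\bigl(\hat F_{i,\,\col(\kappa_i(p)^{-1}\gamma)}(y,p)\bigr).
\]
The function $F_{i,c}$ behind the $i$-th term vanishes on $\partial B_\gamma$ and off the support of $\chi_i$. By \eqref{fibrewise}, the term vanishes near these sets, so $b_\gamma$ is smooth. At each point some $F_{i,c}$ equals $r$, so $\sum_\gamma b_\gamma\ge1$.

Normalizing the $b_\gamma$ gives an equivariant map $\hat\varphi\colon X\times\hat P\to\cN$. Both $\hat\varphi(y,p)$ and $\varphi(y)$ lie in the simplex $\{\gamma:y\in B_\gamma\}$. So the two induced maps $Z\to\cW$ are properly homotopic. Define
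\[
\Theta(y,p)=\Theta_{\cW}(\hat\varphi(y,p),p).
\]
This is a smooth map $Z\to\Sph^j$. It equals $(-1,0,\dots,0)$ outside a compact set $K$, and it represents a nonzero multiple of $\beta_Z$. Moreover $|d_y\Theta|_{g_p}\le C_r\varepsilon$, where $C_r$ does not depend on $\varepsilon$.

\smallskip
\emph{Step 5: conclusion.}
Choose a closed representative $\eta_0$ of $x$ on $X$ with $\|\eta_0\|_*\le\cm{x}+\varepsilon$. Over a small ball in $P$, the manifold $Z$ is a product with $X$. There $L$ has a unitary connection whose curvature on each fibre is $2\pi i\eta_0$. Patch these connections by a partition of unity on $P$, and write the curvature as $2\pi i\eta$. On each fibre, $\eta$ is a convex combination of translates of $\eta_0$. Its comass there is at most $\cm{x}+\varepsilon$ for $g$, and hence also for $g_p$.

Give $Z$ the metric $g_p+T^2|dp|^2$ and the weight $w_p$. As $T\to\infty$, the weighted scalar curvature, $|d\Theta|$ and $|\eta|_*$ converge uniformly on $K$ to their fibrewise values. Fix $T$ so large that on $K$
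\[
R\ge\lambda(g)-C/r-\varepsilon,\qquad|d\Theta|\le(C_r+1)\varepsilon,\qquad|\eta|_*\le\cm{x}+2\varepsilon .
\]
Let $Y$ be the double of a compact smooth domain in $Z$ containing $K$ in its interior. Extend $L$ by the folding map and $\Theta$ by the constant $(-1,0,\dots,0)$. Extend the metric, the weight and the connection arbitrarily from a neighbourhood of $K$. Then $\{\Theta_0>0\}\subset K$. By \eqref{pairing}, Proposition~\ref{descent} applies and gives
\[
\lambda(g)-C/r-\varepsilon\le4\pi nq\bigl(\cm{x}+2\varepsilon\bigr)+4C_0j^2(C_r+1)^2\varepsilon^2 .
\]
The number $j$ does not depend on $\varepsilon$. Let $\varepsilon\to0$, and then $r\to\infty$.
\end{proof}

\section{Geometric applications}\label{applications}

\subsection{Stable norm and duality on the universal cover}
On a closed manifold, the stable norm is dual to the comass norm \cite{Fed}. We need one half of this duality on $X$.

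\begin{lemma}\label{duality}
Suppose that $\pi_2(M)$ has rank one, and let $x$ generate $H^2(X;\Z)\cong\Z$. Then $\cm{x}\cdot\sys(X,g)\le1$.
\end{lemma}

\begin{proof}
We may assume $\sigma=\sys(X,g)>0$. Regard smooth compactly supported $2$-vector fields as currents. Those that are cycles form a subspace of $L^1$, which we equip with the mass norm. On this subspace, the functional $T\mapsto\langle x,[T]\rangle$ has norm at most $1/\sigma$. By the Hahn--Banach theorem it is given by a measurable $2$-form $\eta$ with $|\eta|_*\le1/\sigma$ almost everywhere. By de Rham duality, $\eta$ is weakly closed and represents $x$.

Choose finitely many vector fields spanning $TM$, and lift their flows $\phi^i_t$ to $X$. Average $(\phi^1_{t_1}\circ\dots\circ\phi^b_{t_b})^*\eta$ against a smooth probability density concentrated near $t=0$. The result is a smooth closed representative of $x$. Its comass is at most $(1+o(1))/\sigma$ as the support of the density shrinks.
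\end{proof}

\subsection{The systolic inequality and its equality case}

\begin{proof}[Proof of Theorem~\ref{B}]
Scale the $n$-essential class $\bar x$ so that it lifts to a generator $x$ of $H^2(X;\Z)$. A generator of $H_2(X;\Z)/\mathrm{torsion}$ projects to a class on which $\bar x$ takes the value $\pm1$. Hence $\sys(M,g)\le\sys(X,g)$. Since $X$ is spin$^c$, we have $w_2(X)\equiv qx$ for one of $q=n,n+1$. Theorem~\ref{C} and Lemma~\ref{duality} give
\begin{equation}\label{main}
\lambda(g')\cdot\sys(X,g')\le4\pi n(n+1)
\end{equation}
for every metric $g'$ on $M$. As $\lambda(g)\ge4n(n+1)$, the inequality follows.

Now suppose that $\sys(X,g)=\pi$. Then $\lambda(g)=4n(n+1)$, which forces $\scal_g\equiv4n(n+1)$. The first eigenfunction is therefore constant. Let $h$ be a positive semidefinite symmetric $2$-tensor on $M$. For $t\ge0$ we have $\sys(X,g+th)\ge\pi$, so \eqref{main} gives $\lambda(g+th)\le\lambda(g)$. Hence
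\[
0\ge\frac d{dt}\Big|_{t=0}\lambda(g+th)=-\frac1{\operatorname{vol}M}\int_M\langle\Ric_g,h\rangle .
\]
Since $h$ was arbitrary, $\Ric_g\ge0$.

By the Cheeger--Gromoll theorem \cite{CG}, $X$ is isometric to $X_0\times\R^l$, with $X_0$ closed and simply connected. A finite-index subgroup $\Z^l\subset\Gamma$ acts on $\R^l$ by translations and on $X_0$ through a torus of isometries. So a finite cover of $M$ is diffeomorphic to $X_0\times T^l$. On this cover, $\alpha$ and $\bar x-x$ are pulled back from $T^l$. Expanding \eqref{essential} shows that $\dim X_0=2n'$ with $n'\le n$, and that $\langle x^{n'},[X_0]\rangle\ne0$.

We have $\scal_{X_0}\equiv4n(n+1)$, so $n'\ge1$. Also $\sys(X_0)=\pi$, so $\cm{x}=1/\pi$ on $X_0$ by duality. As in \cite{Tsi}, consider the index polynomial
\[
t\longmapsto\langle e^{tx/2}\hat A(X_0),[X_0]\rangle .
\]
It has degree $n'$. The interval $[-n'-1,n']$ contains $n'+1$ integers congruent to $q$ modulo $2$, so the polynomial is nonzero at one of them, say $t$. Theorem~\ref{chz} with $c=tx$ gives
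\[
4n(n+1)\le4n'|t|\le4n'(n'+1).
\]
Thus $n'=n$ and $|t|=n+1$, and equality holds in Theorem~\ref{chz}.

It follows that $X_0$ is K\"ahler--Einstein, with K\"ahler class $\pm\pi x$ and Einstein constant $2(n+1)$. So $c_1(X_0)$ is $n+1$ times a positive integral class. By the Kobayashi--Ochiai theorem \cite{KO}, $X_0$ is biholomorphic to $\CP^n$. By the uniqueness of K\"ahler--Einstein metrics \cite{BM}, it is isometric to $(\CP^n,g_\FS)$.

Conversely, the K\"ahler form calibrates the lines in $\CP^n\times\R^{d-2n}$, so this space has stable $2$-systole $\pi$.
\end{proof}

\subsection{Projective spaces over aspherical manifolds}

\begin{proof}[Proof of Theorem~\ref{A}]
The universal cover $X$ is homotopy equivalent to $\CP^n$. So $\pi_2(M)=\Z$, and $X$ is spin$^c$ because $H^3(X;\Z)=0$. The class of a line is not torsion in $M$, so $\sys(M,g)\le\sys(X,g)$. To estimate $\sys(X,g)$, we may pass to a double cover and assume that $N$, and hence $M$, is oriented. Then the hyperplane class is $n$-essential, with $\alpha$ a generator of $H^k(N;\Q)$. Both assertions now follow from Theorem~\ref{B}.
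\end{proof}

\begin{remark}\label{sharp}
The constant in Theorem~\ref{A} cannot be improved for any smooth $N$. For large $T$, the metric $g_\FS+T^2g_N$ has stable $2$-systole $\pi$, and its scalar curvature tends uniformly to $4n(n+1)$ as $T\to\infty$. If $g_N$ is flat, equality is attained.
\end{remark}

\begin{remark}\label{bundles}
Let $M$ be any closed manifold whose universal cover $X$ is homotopy equivalent to $\CP^n$, for instance a $\CP^n$-bundle over a closed aspherical manifold. Then the statements about $X$ in Theorem~\ref{B} hold. Indeed, after passing to a finite cover, $M$ is oriented and $\Gamma$ fixes $x$. In the rational spectral sequence of $X\to M\to B\Gamma$, we have
\[
0=d_3(x^{n+1})=(n+1)x^nd_3x ,
\]
so $d_3x=0$. Thus $x$ extends to a class $\bar x$ on $M$. By the Leray--Hirsch theorem, $H^*(M;\Q)$ is free over $H^*(B\Gamma;\Q)$ on $1,\bar x,\dots,\bar x^n$. So $H^i(B\Gamma;\Q)=0$ for $i>d-2n$, and $H^d(M;\Q)=\bar x^n\smile H^{d-2n}(B\Gamma;\Q)$. Hence $\bar x$ is $n$-essential.
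\end{remark}

\end{document}
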